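# Exact Gaussian Thresholds for the Weighted Null Space Property

Claude

*Autonomous unpublished manuscript*

**Abstract.** The success of weighted $\ell_1$ minimization with an imperfect support estimate is governed by a weighted null space property. Mansour and Saab bounded the number of Gaussian measurements that suffice for this property. We find the threshold itself, with a matching converse, for a fixed support, for all supports near a fixed estimate, and for all supports and estimates at once. When the sparsity is proportional to the dimension, the threshold is given by a variational formula of Parisi type. When the sparsity is sublinear, it is given by an optimization over $2\times2$ matrices, which we solve in the main cases. For unit weights we obtain the exact strong and sectional thresholds of $\ell_1$ minimization, and we show that the constant in the Donoho–Tanner bound $2ek\log(N/k)$ is optimal.

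## 1 Introduction

Let $A\in\mathbb R^{m\times N}$, let $x$ be supported on $T$, and suppose that we know $y=Ax$ and an estimate $\widetilde T$ of $T$. Weighted $\ell_1$ minimization with weight $w\in[0,1]$ solves

$$\min_z\ w\|z_{\widetilde T}\|_1+\|z_{\widetilde T^c}\|_1\quad\text{subject to}\quad Az=y. \tag{1}$$

Mansour and Saab [1] characterized the success of (1) by a null space property with a constant $C$. Their main estimate concerns $|T|\le k$ and $|T\triangle\widetilde T|\le s$. It says that a Gaussian matrix has the property with high probability once $\sqrt m$ exceeds, up to lower-order terms,

$$\sqrt{k+s}+C^{-1}\sqrt{2(w^2k+s)\log(eN/k)}.$$

Union bounds then give versions that are uniform in $T$ and $\widetilde T$. All of these conditions are only sufficient. In this paper we determine the value of $m$ at which each property switches from failing to holding.

### 1.1 Prior work

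Sufficient conditions for (1) appear in [2, 3], and the bounds of [1] were extended to noisy data and more general weights in [4, 5]. For a single signal with fixed signs the descent cone is convex, and the threshold is known [6, 7, 8].

A null space property involves all sign patterns, so the relevant cone is not convex. For $w=1$, its nonuniform and uniform versions define the *sectional* and *strong* thresholds. Donoho [9] bounded both. Donoho and Tanner [10] showed that about $2ek\log(N/k)$ measurements suffice for uniform recovery when $k/N$ is small, and Xu and Hassibi [11] treated $C<1$. Stojnic [12] improved the bounds at proportional sparsity and pointed out that the exact values were open. We know of no matching converse for the strong threshold in either regime, or for the sectional threshold at proportional sparsity.

At proportional sparsity we rely on the free energy of the spherical perceptron. Its formula was predicted in [13, 14] and proved for one activation function by OpenAI [15]. Fu and Sohn [16] treat random activation functions, as described in [17]. The functional in Theorem 2 has the zero-temperature form considered in [14].

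At sublinear sparsity we use truncated first and second moments, as Gamarnik and Zadik [18] do for sparse regression. The entropy constraints on Gram matrices that arise were found, for a bounded number of columns, by Dong, Jiang, Pham and Yao [19].

### 1.2 Notation and preliminaries

The parameters $w\in[0,1]$ and $C\in(0,1]$ are fixed, $A$ has independent standard Gaussian entries, and $N\to\infty$. The letter $g$ denotes a standard Gaussian variable or vector, and $K$ and $c_0$ denote positive constants.

**Definition 1** ([1]). Let $S=T\triangle\widetilde T$. The matrix $A$ satisfies $w$-NSP$(T,\widetilde T,C)$ if

$$w\|h_T\|_1+(1-w)\|h_S\|_1\le C\|h_{T^c}\|_1\qquad\text{for all }h\in\ker A. \tag{2}$$

It satisfies $w$-NSP$(k,s,C)$ if (2) holds for all sets $T,S$ with $|T|\le k$ and $|S|\le s$. The property holds *strictly* if (2) is strict for $h\ne0$.

For $C=1$, the strict property is equivalent to unique recovery by (1) of all the signals concerned [1, Section 2]. Put

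$$a=|T\cap\widetilde T|,\qquad b=|T\setminus\widetilde T|,\qquad d=|\widetilde T\setminus T|.$$

We study three properties, which correspond to Theorems 5 and 13, Corollary 14, and Corollary 17 of [1].

- **(P1)** $w$-NSP$(T,\widetilde T,C)$ for one pair $(T,\widetilde T)$.
- **(P2)** $w$-NSP$(T,\widetilde T,C)$ for one $\widetilde T$ and all $T$ with given $a$ and $b$.
- **(P3)** $w$-NSP$(k,s,C)$ with $s\le k$. Here we set $(a,b,d)=(k-s,s,0)$.

Given a pair $(T,\widetilde T)$ with these sizes, define the *coefficients*

$$c_i=\begin{cases}w,&i\in T\cap\widetilde T,\\ 1,&i\in T\setminus\widetilde T,\\ 1-w-C,&i\in\widetilde T\setminus T,\\ -C,&\text{otherwise,}\end{cases}\qquad D=\sum_i(c_i)_+^2=w^2a+b+(1-w-C)_+^2d.$$

The *blocks* $I_j$ are these four sets in (P1), the sets $\widetilde T$ and $\widetilde T^c$ in (P2), and the single set $\{1,\dots,N\}$ in (P3).

### 1.3 Main contributions

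**The threshold at proportional sparsity.** Suppose that $a/N$, $b/N$ and $d/N$ converge. Let $\pi_{j\theta}$ be the limit of $|\{i\in I_j:c_i=\theta\}|/N$. We retain only the pairs $(j,\theta)$ with $\pi_{j\theta}>0$, and we put $\pi_j=\sum_\theta\pi_{j\theta}$. Define

$$\mathcal T=\Big\{\tau:\sum_\theta\pi_{j\theta}\tau_{j\theta}=0\ \text{ for all }j\Big\},\qquad u_j^\tau(x)=\max_\theta\,(\theta|x|-\tau_{j\theta}).$$

Let $\mathcal N$ be the set of measures on $[0,1]$ made of a nonnegative nondecreasing step density $\gamma$ and an atom $\chi>0$ at $1$. For a Brownian motion $B$, set

$$W_u(\nu)=\sup_v\,\mathbb E\Big[u\Big(B_1+\int v\,d\nu\Big)-\frac12\int v^2d\nu\Big],\qquad \mathcal E(\nu)=\frac12\int_0^1\frac{dt}{\nu([t,1])},$$

where $v$ ranges over progressively measurable processes.

The value $W_u(\nu)$ is computed by a finite recursion [20]. Start from $F(x)=\sup_y\{u(x+y)-y^2/2\chi\}$. For each step of the density, of height $\gamma$ and length $\ell$, taken from right to left, replace $F(x)$ by $\gamma^{-1}\log\mathbb Ee^{\gamma F(x+\sqrt\ell g)}$. When $\gamma=0$, take the plain expectation. Then $W_u(\nu)=F(0)$.

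**Theorem 2.** *Consider any of (P1)–(P3), let $m/N\to\delta\in(0,1)$, and put*

$$\delta^*=1+\inf_{\tau\in\mathcal T,\ \nu\in\mathcal N}\ \frac{\sum_j\pi_jW_{u_j^\tau}(\nu)}{\mathcal E(\nu)}.$$

*If $\delta>\delta^*$, the property holds strictly with probability at least $1-e^{-c_0N}$ for large $N$. If $\delta<\delta^*$ and $\lim D/N>0$, it fails with probability tending to $1$.*

For $w=C=1$, (P1) and (P3) give the exact sectional and strong thresholds. Corollary 10 shows that the Gaussian width method used in [1] misses the threshold of (P1) even when the width is computed exactly.

**The threshold at sublinear sparsity.** Let $k_0$ be the number of zero coefficients in (P1) and (P2), and let $k_0=0$ in (P3). Define a unit vector $\sigma\in[0,1]^2$ and two numbers $r_1,r_2$ as follows, assuming that the limits exist.

- In (P1), $\sigma=(1,0)$ and $r_1=r_2=0$.
- In (P2), $r_1=0$ and $r_2=\sigma_2^2=\lim b/D$.
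- In (P3), $r_1=\sigma_1^2=\lim b/D$ and $r_2=\lim a/D$.

For a positive definite matrix or a positive number $Q$, let $\mathcal K(Q)=\operatorname{tr}(Q-\mathrm{Id})-\log\det Q$. Maximizing over positive definite $2\times2$ matrices, put

$$\Psi(\lambda)=\max\Big\{\sigma^\top Q^{-1}\sigma:\ \mathcal K(Q_{11})\le\frac{r_1}\lambda,\quad\mathcal K(Q)\le\frac{r_1+r_2}\lambda\Big\}. \tag{3}$$

This function is continuous, nonincreasing and at least $1$. Hence $\Psi(\lambda)=C^2\lambda$ has a unique solution $\lambda^*$.

**Theorem 3.** *Consider any of (P1)–(P3). Suppose that $0<D=o(N)$ and $a+b+d-k_0=O(D)$, and put*

$$m^*=k_0+2\lambda^*D\log(N/D).$$

*Fix $\epsilon\in(0,1)$. If $m\ge(1+\epsilon)m^*$, the property holds strictly with probability at least $1-e^{-c_0m}$ for large $N$. If $m\le(1-\epsilon)m^*$, it fails with probability tending to $1$.*

**Corollary 4.** *In Theorem 3, $m^*$ has the following values, up to a factor $1+o(1)$.*

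1. *For (P1), $m^*=k_0+2C^{-2}D\log(N/D)$.*
2. *For (P3) with $w=0$ and $k/s\to\kappa<\infty$, $m^*=2s\log(N/s)/\mathcal K(x)$, where $x\in(0,1)$ solves $\mathcal K(x)e^{(\kappa-1)\mathcal K(x)}=C^2x$. The case $s=k$ is the standard null space property. In particular, the threshold for uniform recovery by $\ell_1$ minimization is $2ek\log(N/k)$.*
3. *For (P2) with $C=1$ and $w^2a/b\to r^2<\infty$, $m^*=k_0+2\varphi b\log(N/D)$. Here $\varphi=(e^\ell-1+\ell)/\ell^2$, and $\ell\in(0,1]$ solves $\varphi(1-\ell)e^{-\ell}=r^2$. For $w=0$ this is $|\widetilde T|+2eb\log(N/b)$.*

**Scope.** Suppose that $D>0$ and $d=O(|T|)$. Then every sequence of sizes has a subsequence to which Theorem 2 or Theorem 3 applies, with one exception: (P3) with $w=0$ and $s=o(k)$. In that case we obtain only an upper bound (Remark 14). We do not treat weights that vary with $N$, and we have no closed form for $\delta^*$.

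## 2 Weighted null space property

This section puts the three properties in a common form. Proposition 5 expresses each through one function $\Phi$, and Lemma 6 writes $\Phi$ as a minimum of separable functions.

**Proposition 5.** *Let $\Phi(h)=\max_p\sum_ic_{p(i)}|h_i|$, where $p$ ranges over the permutations that preserve every block. Each of (P1)–(P3) states that $\Phi\le0$ on $\ker A$. Its strict form states that $\Phi<0$ on $\ker A\setminus\{0\}$.*

*Proof.* The left side of (2) minus the right side is $\sum_ic_i|h_i|$. This settles (P1). Permuting within $\widetilde T$ and $\widetilde T^c$ produces exactly the sets $T$ in (P2). In (P3), the difference is largest when $T$ and $S$ index the $k$ and $s$ largest entries of $h$ in modulus. It then equals $\Phi(h)$, by the rearrangement inequality. ∎

In the setting of Theorem 2, let $U^\tau(h)=\sum_j\sum_{i\in I_j}u^\tau_j(h_i)$.

**Lemma 6.** *For every sufficiently large closed ball $\mathcal T_0\subset\mathcal T$ about the origin, uniformly over $\|h\|_2\le3\sqrt N$,*

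$$\Phi(h)=\min_{\tau\in\mathcal T_0}U^\tau(h)+o(N).$$

*Proof.* By Cauchy–Schwarz, altering or deleting $o(N)$ coefficients changes $\Phi(h)$ by $o(N)$. So we may assume that only the retained pairs $(j,\theta)$ occur, with multiplicities $N_{j\theta}$. The maximum defining $\Phi$ is a transportation problem, and linear programming duality gives

$$\Phi(h)=\min_\tau\Big\{U^\tau(h)+\sum_{j,\theta}N_{j\theta}\tau_{j\theta}\Big\}.$$

Adding a constant to all the multipliers of one block has no effect, so we may take $\tau\in\mathcal T$. There the last sum is $o(N)|\tau|$, while $U^\tau(h)\ge c_0N|\tau|-\|h\|_1$. Since $\Phi(h)\le\|h\|_1\le3N$, the minimizers stay bounded. ∎

## 3 Gaussian matrices: proportional sparsity

Let $n=N-m$, and let $G$ be an $N\times n$ standard Gaussian matrix. Its range has the same law as $\ker A$, so we must find the sign of $\max_{z\in S^{n-1}}\Phi(Gz)$. Note that $\|G\|\le3\sqrt N$ outside an event of exponentially small probability. We first recall the free energy for separable functions. We then pass to zero temperature (Lemma 8) and exchange the maximum over $z$ with the minimum over $\tau$ (Lemma 9).

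Let $\mathcal M$ be the set of distribution functions of finitely supported probability measures on $[0,1)$. We identify $\mu\in\mathcal M$ with the measure $\mu(t)\,dt$ on $[0,1]$, and we put

$$\mathcal S(\mu)=\frac12\int_0^1\Big(\frac1{\int_t^1\mu}-\frac1{1-t}\Big)dt.$$

The integrand is nonnegative. The quantity $W_f(\mu)$ obeys the recursion above, started from $F=f$. Below, $dz$ is the uniform probability measure on the sphere.

**Theorem 7.** *For Lipschitz functions $f=(f_j)$, in probability,*

$$\frac1N\log\int_{S^{n-1}}\exp\Big(\sum_j\sum_{i\in I_j}f_j((Gz)_i)\Big)dz\ \to\ P(f):=\inf_{\mu\in\mathcal M}\Big\{\sum_j\pi_jW_{f_j}(\mu)+(1-\delta)\mathcal S(\mu)\Big\}.$$

We claim no novelty for this formula, which belongs to [15, 16]. Because we need it for several blocks and in this exact form, the Appendix gives a proof.

For $1$-Lipschitz functions $u=(u_j)$, write

$$\mathcal P_\delta(u,\nu)=\sum_j\pi_jW_{u_j}(\nu)+(1-\delta)\mathcal E(\nu).$$

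The next lemma is in the spirit of [21].

**Lemma 8.** *For every $\nu\in\mathcal N$, we have $\limsup_{\beta\to\infty}P(\beta u)/\beta\le\mathcal P_\delta(u,\nu)$. For every $\beta>0$ and $\epsilon\in(0,1)$,*

$$\frac{P(\beta u)}\beta\ge\inf_{\nu\in\mathcal N}\mathcal P_{\delta+\epsilon}(u,\nu)-\sqrt{2\epsilon}-\frac{\log(1/\epsilon)}{2\beta}.$$

*Proof.* Rescaling the control gives $W_{\beta u_j}(\mu)=\beta W_{u_j}(\beta\mu)$.

For the first claim, let $t_0=1-\chi/\beta$, and take $\mu=\gamma/\beta$ on $[0,t_0)$ and $\mu=1$ afterwards. Then $\limsup_\beta\mathcal S(\mu)/\beta\le\mathcal E(\nu)$. Given a control for $\beta\mu$, keep it on $[0,t_0)$, set it to zero on $[t_0,1)$, and use its average over $[t_0,1]$ at time $1$. This is a control for $\nu$ with the same displacement and no larger cost. Hence $W_{u_j}(\beta\mu)\le W_{u_j}(\nu)$.

For the second claim, let $\mu\in\mathcal M$ and $t_0=1-\epsilon$. Let $\nu\in\mathcal N$ be the image of $\beta\mu$ under $t\mapsto\min(t/t_0,1)$. Discarding $[t_0,1]$ from the integral $\mathcal S(\mu)$ gives

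$$\mathcal S(\mu)/\beta\ge t_0\,\mathcal E(\nu)-\log(1/\epsilon)/(2\beta).$$

A control $v$ for $\nu$, driven by $B'_t=B_{t_0t}/\sqrt{t_0}$, gives the control $v_{\min(t/t_0,1)}$ for $\beta\mu$, with the same displacement and cost. Since $\mathbb E|B_1-B_1'|\le\sqrt{2\epsilon}$, we get $W_{u_j}(\beta\mu)\ge W_{u_j}(\nu)-\sqrt{2\epsilon}$. Finally, $(1-\delta)t_0\ge1-\delta-\epsilon$. ∎

The exchange of maximum and minimum uses the differentiability argument familiar from the Parisi formula [22, Chapter 3].

**Lemma 9.** *Suppose that $p:=\inf_{\tau\in\mathcal T}P(\beta u^\tau)>0$ for some $\beta>0$. Then $\max_z\Phi(Gz)\ge pN/(4\beta)$ with probability tending to $1$.*

*Proof.* Let $\phi$ be bounded and $\mu\in\mathcal M$. Differentiate the recursion for $W_{f+t\phi}(\mu)$ in $t$. A step $X=\zeta^{-1}\log\mathbb Ee^{\zeta X_+}$ with $\zeta\le1$ gives

$$X'=\widetilde{\mathbb E}X_+',\qquad X''=\widetilde{\mathbb E}X_+''+\zeta\,\widetilde{\operatorname{Var}}\,X_+',$$

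where the tilde denotes the law tilted by $e^{\zeta X_+}$. Thus $X''+X'^2\le\widetilde{\mathbb E}(X_+''+X_+'^2)$, and by induction the second derivative of $W_{f+t\phi}(\mu)$ is at most $\|\phi\|_\infty^2$. Taking $\mu$ nearly optimal for $f$, we obtain

$$P(f+t\phi)+P(f-t\phi)\le2P(f)+t^2\|\phi\|_\infty^2. \tag{4}$$

The map $\tau\mapsto P(\beta u^\tau)$ is continuous. It is also coercive, being at least $\beta\sum_j\pi_j\mathbb Eu_j^\tau(g)$. Let $\tau^*$ be a minimizer and put $f=\beta u^{\tau^*}$.

Fix $\tau\in\mathcal T$ and put $\phi=\beta u^\tau-f$, which is bounded. Since $u^\tau$ is convex in $\tau$, we have $f+t\phi\ge\beta u^{\tau^*+t(\tau-\tau^*)}$ for $t\in[0,1]$. Hence $P(f+t\phi)\ge p$, and (4) gives $P(f-t\phi)\le p+t^2\|\phi\|^2_\infty$.

Consider the probability measure on $S^{n-1}$ with density proportional to $e^{\beta U^{\tau^*}(Gz)}$. By Theorem 7 and Markov's inequality, it gives the set $\{\beta U^\tau\le\beta U^{\tau^*}-pN/8\}$ mass at most

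$$\exp\big(N(t^2\|\phi\|_\infty^2-tp/8+o(1))\big),$$

which tends to zero for small $t$. It gives the set $\{\beta U^{\tau^*}\le pN/2\}$ mass at most $e^{-N(p/2-o(1))}$.

So for any finite net of $\mathcal T_0$, with probability tending to $1$, some $z$ satisfies $\beta U^\tau(Gz)\ge3pN/8$ at every point of the net. Since $U^\tau$ is $N$-Lipschitz in $\tau$, a fine net and Lemma 6 finish the proof. ∎

*Proof of Theorem 2.* Let $\delta>\delta^*$, so that $\mathcal P_\delta(u^\tau,\nu)<0$ for some $\tau$ and $\nu$. When $\|G\|\le3\sqrt N$, the function $z\mapsto U^\tau(Gz)$ is $3N$-Lipschitz. A cap of radius $\epsilon$ has measure at least $(\epsilon/3)^n$. Therefore, in probability,

$$\frac1N\max_zU^\tau(Gz)\le\frac{P(\beta u^\tau)}\beta+3\epsilon+\frac{\log(3/\epsilon)}\beta+o(1).$$

By Lemma 8, the right side is below a negative constant if $\epsilon$ is small and then $\beta$ is large. The maximum is a $\sqrt N$-Lipschitz function of $G$, so it is below $-c_0N$ outside an event of exponentially small probability. Lemma 6 and Proposition 5 give the first assertion.

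Now let $\delta<\delta'<\delta^*$ and $\lim D/N>0$. We claim that

$$\inf_{\tau,\nu}\mathcal P_{\delta'}(u^\tau,\nu)>0. \tag{5}$$

Write $|\nu|$ for the total mass of $\nu$. By the definition of $\delta^*$,

$$\mathcal P_{\delta'}\ge(\delta^*-\delta')\,\mathcal E(\nu)\ge(\delta^*-\delta')/(2|\nu|).$$

This handles bounded $|\nu|$.

For large $|\nu|$, put $M_j=\max_\theta(-\tau_{j\theta})\ge0$. The zero control gives $W_{u^\tau_j}\ge M_j-1$ for every $j$. Some retained pair $(j,\theta)$ has $\theta>0$, and $\tau_{j\theta}\le KM_j$ on $\mathcal T$. For this $j$, the constant control $\theta$ gives $W_{u_j^\tau}\ge\theta^2|\nu|/2-KM_j$. Combining the two bounds,

$$(K+1)W_{u_j^\tau}\ge\theta^2|\nu|/2-K.$$

Thus $\mathcal P_{\delta'}\to\infty$ as $|\nu|\to\infty$, uniformly in $\tau$. This proves (5).

Apply Lemma 8 with a small $\epsilon\le\delta'-\delta$ and then a large $\beta$. This verifies the hypothesis of Lemma 9, which gives the second assertion. ∎

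The family $\{T:|T|\le k,\ |T\triangle\widetilde T|\le s\}$ of [1, Corollary 14] is a union of $O(N^2)$ classes of type (P2). The failure probabilities are exponentially small, so a subsequence argument shows that the family has the property once $\delta$ exceeds the supremum of $\delta^*$ over these classes. It fails as soon as one class fails.

In (P1) we have $u_j(x)=\theta_j|x|$, where $\theta_j$ is the coefficient on $I_j$. Restricting the infimum in Theorem 2 to $\gamma=0$ gives

$$\delta_G=\inf_{\chi>0}\sum_j\pi_j\,\mathbb E(|g|+\chi\theta_j)_+^2.$$

This is the bound that the escape through a mesh yields with the exact Gaussian width. For $w=C=1$, compare [12, Theorem 2]. The following perturbation near $t=1$ is modeled on [23].

**Corollary 10.** *In (P1), if $\lim D/N>0$ and $\delta_G<1$, then $\delta^*<\delta_G$.*

*Proof.* The infimum defining $\delta_G$ is attained at some $\chi\in(0,\infty)$. Put

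$$F_j(x)=\frac{(|x|+\chi\theta_j)_+^2-x^2}{2\chi},\qquad\Gamma(t)=\sum_j\pi_j\,\mathbb E\big[\mathbb E(F_j'(B_1)\mid B_t)^2\big].$$

Among pure atoms, $\mathcal P_{\delta_G}$ attains its minimum $0$ at $\chi$. Since $\partial_\chi F_j=(F_j')^2/2$, stationarity gives $\Gamma(1)=(1-\delta_G)/\chi^2$.

Add the density $\epsilon\mathbf 1_{[t_0,1)}$ to this atom. The derivative of $W_{u_j}$ at $\epsilon=0$ is $\frac12\mathbb E\operatorname{Var}(F_j(B_1)\mid B_{t_0})$, and that of $\mathcal E$ is $-(1-t_0^2)/(4\chi^2)$. By the Clark–Ocone formula, the derivative of $\mathcal P_{\delta_G}$ is therefore

$$\frac12\int_{t_0}^1\big(\Gamma(t)-t\,\Gamma(1)\big)dt.$$

Every term of $\Gamma$ is nondecreasing, and a term with $\theta_j>0$ equals $\pi_j\theta_j^2\frac2\pi\arcsin t$. Hence $\Gamma(1)-\Gamma(t)\ge c_0\sqrt{1-t}$, and the derivative is negative for $t_0$ near $1$. ∎

## 4 Gaussian matrices: sublinear sparsity

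Put $L=\log(N/D)$, so that $L\to\infty$. Lemma 11 shows that the columns with coefficient $-C$ act like a Euclidean ball of radius $\sqrt{2L}$. Lemma 12 analyzes (3). Lemma 13 selects columns with a prescribed Gram structure.

**Lemma 11.** *Let $\Pi$ be the absolute convex hull of $M$ independent standard Gaussian vectors in $\mathbb R^n$, and let $e_1$ be a unit vector.*

1. *For all $t,\tau>0$, $\ \mathbb P(te_1\in\Pi)\le e\sqrt n\,(\tau/t)^n\exp(Me^{-\tau^2/2}/\tau)$.*
2. *If $n\to\infty$ and $M/n\to\infty$, then $(1-o(1))\sqrt{2\log(M/n)}\,e_1\in\Pi$ with probability tending to $1$.*

*Proof.* (1) Let $V_j$ be the intrinsic volumes of the unit $\ell_1$ ball in $\mathbb R^M$, and let $\omega_n$ be the volume of the Euclidean unit ball in $\mathbb R^n$. The formulas of Tsirelson [24] and Hadwiger [25] read

$$\mathbb E\operatorname{vol}\Pi=\frac{n!\,\omega_n}{(2\pi)^{n/2}}V_n,\qquad\sum_j\Big(\frac R{\sqrt{2\pi}}\Big)^jV_j=\mathbb E\exp\sup_{\|y\|_1\le R}\Big(\langle g,y\rangle-\frac{\|y\|_2^2}2\Big).$$

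The supremum is at most $R\tau+\frac12\sum_i(|g_i|-\tau)_+^2$, and $\mathbb Ee^{(|g_i|-\tau)_+^2/2}\le1+e^{-\tau^2/2}/\tau$. Taking $R=n/\tau$ and using $n!\le e\sqrt n(n/e)^n$ gives

$$\mathbb E\operatorname{vol}\Pi\le\omega_n\,e\sqrt n\,\tau^n\exp(Me^{-\tau^2/2}/\tau).$$

By rotation invariance and convexity, $\omega_nt^n\,\mathbb P(te_1\in\Pi)\le\mathbb E\operatorname{vol}\Pi$.

(2) Take the $3n$ vectors whose components along $e_1$ are largest in modulus, and flip signs to make these components positive. With probability tending to $1$, they all exceed $(1-o(1))\sqrt{2\log(M/n)}$. The projections of these vectors to $e_1^\perp$ are independent standard Gaussians. By Wendel's theorem [26], their convex hull contains $0$ with probability tending to $1$. ∎

Write $\eta_j=r_j/\lambda$ and $\eta=\eta_1+\eta_2$. In (3) we may take $Q_{12}\le0$, and we use the coordinates

$$Q=\begin{pmatrix}x_1&-\rho\sqrt{x_1}\\-\rho\sqrt{x_1}&\rho^2+x_2\end{pmatrix},\qquad x_1,x_2>0,\quad\rho\ge0.$$

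Then

$$\mathcal K(Q)=\mathcal K(x_1)+\rho^2+\mathcal K(x_2),\qquad\psi(Q):=\sigma^\top Q^{-1}\sigma=\frac{\sigma_1^2}{x_1}+\frac{(\sigma_2+\rho\sigma_1/\sqrt{x_1})^2}{x_2}. \tag{6}$$

**Lemma 12.**

1. *Every $Q$ feasible for (3) satisfies $\psi(Q)\,e^{\eta-\mathcal K(Q)}\le\Psi(\lambda)$.*
2. *Every maximizer satisfies $\mathcal K(Q_{22})\le\eta_2$. If $\sigma_j=r_j=0$, the $j$th row of $Q-\mathrm{Id}$ vanishes.*

*Proof.* (1) Let $\Delta=\eta-\mathcal K(Q)$. Multiply $x_2$ by $e^{-\Delta}$, and increase $\rho$ so that $\rho^2+x_2$ is unchanged. This raises $\mathcal K(Q)$ by exactly $\Delta$. The product

$$x_2\psi=\sigma_1^2(\rho^2+x_2)/x_1+\sigma_2^2+2\sigma_1\sigma_2\rho/\sqrt{x_1}$$

does not decrease, so $\psi$ grows by a factor of at least $e^\Delta$.

(2) If $\mathcal K(Q_{11})=\eta_1$, use $\mathcal K(Q_{11})+\mathcal K(Q_{22})\le\mathcal K(Q)$, which is Hadamard's inequality.

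Otherwise only the second constraint is active, and the Lagrange condition says that $Q^{-1}-\mathrm{Id}$ is a positive multiple of $Q^{-1}\sigma\sigma^\top Q^{-1}$. This forces $Q=\mathrm{Id}-(1-x)\sigma\sigma^\top$ with $\mathcal K(x)=\eta$. By convexity, $\mathcal K(Q_{22})\le\sigma_2^2\eta$. This is at most $\eta_2$, because $\sigma_2^2r_1\le\sigma_1^2r_2$ in all three problems.

For the last statement, if $\sigma_1=r_1=0$, then $x_1=1$ and $\psi=1/x_2$, so $\rho=0$ at the maximum. If $\sigma_2=r_2=0$, each of the two cases above gives $\rho=0$ and $x_2=1$. ∎

The next proof combines the soft covering argument of information theory with the usual device of boosting a second moment bound by concentration.

**Lemma 13.** *Let $n\to\infty$ and $q=o(n)$. For $i\le q$, let bin $i$ contain $M_i$ standard Gaussian vectors in $\mathbb R^n$, all independent, and put $M_E=\prod_{i\in E}M_i$. Let $\Sigma$ be a positive definite $q\times q$ matrix such that $\Sigma-\mathrm{Id}$ has bounded rank and norm. Suppose that its principal submatrices satisfy*

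$$\tfrac n2\mathcal K(\Sigma_E)\le\log M_E+o(n)\qquad\text{uniformly in }E\subset\{1,\dots,q\}.$$

*If $\|u\|_2=O(1)$, then with probability tending to $1$ one can choose a vector $a_i$ from each bin so that*

$$\Big\|\sum_iu_ia_i\Big\|_2\le\sqrt{n\,u^\top\Sigma u}+o(\sqrt n).$$

*Proof.* Let $\mathbb Q$ be the law of an $n\times q$ matrix $X$ with independent $N(0,\Sigma)$ rows. Let $\ell_E$ be the density of its columns in $E$ with respect to the standard Gaussian law, and let $\ell$ be the density of all the columns.

Under $\mathbb Q$, $\log\ell_E$ has mean $\frac n2\mathcal K(\Sigma_E)$. It is a sum of $n$ independent quadratic forms of bounded rank and norm, plus a constant. Apply Bernstein's inequality and a union bound over the $2^q=e^{o(n)}$ sets $E$. For a suitable $\epsilon_n\to0$, the event

$$\Omega=\big\{\ell_E\le M_Ee^{\epsilon_nn}\text{ for all }E,\quad\|Xu\|_2\le\sqrt{n\,u^\top\Sigma u}+\epsilon_n\sqrt n\big\}$$

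has $\mathbb Q(\Omega)\to1$.

Let $Z$ be the average of $\ell\,\mathbf 1_\Omega$ over all selections, so that $\mathbb EZ=\mathbb Q(\Omega)$. The fraction of pairs of selections that agree exactly on $E$ is at most $1/M_E$. For such a pair, drop the second indicator and integrate out the unshared columns of the second selection. This gives

$$\mathbb EZ^2\le\sum_EM_E^{-1}\,\mathbb E_{\mathbb Q}[\ell_E\mathbf 1_\Omega]\le2^qe^{\epsilon_nn}.$$

Hence a selection in $\Omega$ exists with probability at least $e^{-o(n)}$. The minimum of $\|\sum_iu_ia_i\|_2$ over all selections is a $\|u\|_2$-Lipschitz function of the Gaussian entries. Gaussian concentration completes the proof. ∎

We divide the indices of $T\cup\widetilde T$ into two groups $(J_1,J_2)$. These are $(T\cup\widetilde T,\emptyset)$ in (P1), $(\widetilde T,T\setminus\widetilde T)$ in (P2), and $(S,T\setminus S)$ in (P3). In each case, $\sum_{i\in J_j}(c_i)_+^2=(\sigma_j^2+o(1))D$.

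*Proof of Theorem 3: sufficiency.* Let $J=J_1\cup J_2$ and $m'=m-|J|$. The hypotheses give $m'\asymp m$, $D=o(m')$, and $m'\ge2\lambda DL$ for a fixed $\lambda>\lambda^*$.

Replace any negative coefficients on $J$ by zero, which can only increase $\Phi$. If the strict property fails, then for some admissible $J$ and some vector $v=(v_1,v_2)$ of signed coefficients on $J$, a nonzero $h\in\ker A$ satisfies

$$\langle v,h_J\rangle\ge C\|h_{J^c}\|_1. \tag{7}$$

The number of choices of $(J_j,v_j)$ is at most

$$\exp\big(r_jDL+o(m')\big)\le\exp\big(\tfrac{m'}2(\eta_j+o(1))\big).$$

Indeed, for a freely placed group, $\log\binom N{|J_j|}\le|J_j|L+D$. For a group in a fixed position, $v_j$ has $O(D)$ nonzero entries among at most $m$ places, which gives $e^{o(m')}$ choices.

*Step 1: the columns outside $J$.* Fix $(J,v)$ and condition on $A_J$, which is injective almost surely. Let $\xi$ be the solution of $A_J^\top\xi=v$ of least norm. If (7) holds, then $h_{J^c}\ne0$. The vector $-A_{J^c}h_{J^c}/\|h_{J^c}\|_1$ then lies in the range of $A_J$ and has inner product at least $C$ with $\xi$.

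Project onto $\mathbb R\xi\oplus(\operatorname{range}A_J)^\perp$, which has dimension $m'+1$. The absolute convex hull of the projected columns of $A_{J^c}$ must contain $C\xi/\|\xi\|_2^2$. Lemma 11(1) with $\tau=\sqrt{2L}$ gives

$$\mathbb P\big((7)\mid A_J\big)\le e^{o(m')}\min\big(1,\ 2L\|\xi\|_2^2/C^2\big)^{m'/2}. \tag{8}$$

*Step 2: the law of $\|\xi\|_2$.* Let $\xi_1$ be the least-norm solution for $J_1$ alone. By the law of an inverse Wishart quadratic form, $\|\xi_1\|_2^2=\|v_1\|_2^2/X_1$ with $X_1\sim\chi^2_{m-|J_1|+1}$.

The vector $\xi-\xi_1$ is the least-norm solution, orthogonal to the range of $A_{J_1}$, of

$$A_{J_2}^\top\xi'=v_2-A_{J_2}^\top\xi_1.$$

Here $A_{J_2}^\top\xi_1=\|\xi_1\|_2\,g$, and $g$ is independent of the components of $A_{J_2}$ orthogonal to that range. Hence

$$\|\xi\|_2^2=\|\xi_1\|_2^2+\big\|v_2-\|\xi_1\|_2\,g\big\|_2^2/X_2,\qquad X_2\sim\chi^2_{m'+1},$$

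with $X_1$, $g$ and $X_2$ independent.

Set $x_j=X_j/m'$ and $\rho=\|g\|_2/\sqrt{m'}$. If $v_1=0$ or $J_2=\emptyset$, the unused variables are set to $x_j=1$ and $\rho=0$. By the triangle inequality,

$$2L\|\xi\|_2^2\le\psi(Q)/\lambda,$$

where $\psi$ is given by (6) with $\|v_j\|_2/\sqrt D$ in place of its limit $\sigma_j$. Since $|J_2|=o(m')$, the triple $(x_1,\rho,x_2)$ satisfies a large deviation upper bound at speed $m'/2$ with the good rate function $\mathcal K(Q)$.

*Step 3: a truncated union bound.* Fix $\epsilon'>0$. The variable $x_1$ depends only on $(J_1,v_1)$. So, outside an event of exponentially small probability, every choice has $\mathcal K(x_1)\le\eta_1+\epsilon'$. By (8) and Varadhan's lemma, the probability that (7) occurs for some such choice is at most $\exp(\frac{m'}2(\Lambda+o(1)))$, where

$$\Lambda=\sup_{\mathcal K(x_1)\le\eta_1+\epsilon'}\Big\{\eta-\mathcal K(Q)+\min\Big(0,\log\frac{\psi(Q)}{C^2\lambda}\Big)\Big\}.$$

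Suppose that $\mathcal K(x_1)\le\eta_1$. If $\mathcal K(Q)>\eta$, the expression in braces is negative. Otherwise, Lemma 12(1) bounds it by $\log(\Psi(\lambda)/C^2\lambda)<0$. The expression is continuous and has compact superlevel sets, so $\Lambda<0$ for small $\epsilon'$. ∎

*Proof of Theorem 3: necessity.* If $m\le k_0$, the columns with zero coefficient span $\mathbb R^m$. Together with one column of positive coefficient, they give a null vector with $\Phi>0$.

Otherwise $k_0<(1-\epsilon)m^*$, so $k_0=O(DL)=o(N)$. Deleting rows preserves failure, so we may assume that

$$n:=m-k_0=\lfloor2\lambda DL\rfloor,\qquad\lambda=(1-\epsilon)\lambda^*.$$

In (P1) and (P2), fix the coefficients on $J_1$ and project orthogonally to the $k_0$ columns with zero coefficient. These columns can be restored at the end without changing $\sum_ic_i|h_i|$. Then keep in $J_1$ only the indices with positive coefficient, and let each form a bin with one column.

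For every index of a freely placed group, form a bin of $\lfloor N/(3q)\rfloor$ unused columns, where $q\asymp D$ is the total number of bins. The logarithm of this bin size is $L+O(1)$. At least $N/3$ columns with coefficient $-C$ remain unused.

Let $v\in\mathbb R^q$ be the vector of coefficients of the bins. Let $U$ be the $q\times2$ matrix whose $j$th column is a unit vector supported on group $j$. We take this column proportional to $v$ on a fixed group and constant on a free group. Thus $v=\sqrt D\,(U\sigma+o(1))$. For a maximizer $Q$ of (3), set

$$\Sigma=\mathrm{Id}+U(Q-\mathrm{Id})U^\top,\qquad u=UQ^{-1}\sigma.$$

An empty group can be omitted, by Lemma 12(2). With $\Psi=\Psi(\lambda)$, we have

$$u^\top\Sigma u=\Psi,\qquad\langle v,u\rangle=\sqrt D\,(\Psi+o(1)).$$

We check the hypothesis of Lemma 13. For a set $E$ of bins, let $\theta_j$ be the squared norm on $E$ of the $j$th column of $U$, and let $\Theta=\operatorname{diag}(\theta_1,\theta_2)$. Then

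$$\mathcal K(\Sigma_E)=\operatorname{tr}\big(\Theta(Q-\mathrm{Id})\big)-\log\det\big(\mathrm{Id}+\Theta(Q-\mathrm{Id})\big).$$

The determinant is affine in each $\theta_j$, so this expression is convex in each $\theta_j$ separately. At the corners of $[0,1]^2$ it equals $0$, $\mathcal K(Q_{11})$, $\mathcal K(Q_{22})$ and $\mathcal K(Q)$. By (3) and Lemma 12(2), it is therefore at most $\theta_1\eta_1+\theta_2\eta_2$.

A fixed group has $\eta_j=0$. For a free group, $\frac n2\theta_j\eta_j=\theta_j|J_j|L+o(n)$, and $\theta_j|J_j|$ is the number of its bins in $E$. So the hypothesis holds.

Lemma 13 now gives columns for which $y=\sum_iu_ia_i$ satisfies $\|y\|_2\le\sqrt{n\Psi}+o(\sqrt n)$. This vector is independent of the unused columns, and $\log(N/n)\sim L$. By Lemma 11(2), $-y$ is a combination of those columns whose coefficient vector has $\ell_1$ norm at most $(1+o(1))\|y\|_2/\sqrt{2L}$. The resulting null vector $h$ satisfies

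$$\Phi(h)\ge\sqrt D\,\big(\Psi-C\sqrt{\lambda\Psi}-o(1)\big).$$

This is positive because $\Psi>C^2\lambda$. ∎

*Proof of Corollary 4.* (1) Here $\Psi\equiv1$.

(2) Here $\sigma=(1,0)$, $r_1=1$ and $r_2=\kappa-1$. We have $\log(1+\rho^2/x_2)\le\rho^2+\mathcal K(x_2)$, with equality when $\rho^2+x_2=1$. So for given $x_1$, the maximum of $\psi$ is $e^{\eta-\mathcal K(x_1)}/x_1=e^{\eta+1-x_1}$. This is largest at the smallest admissible value $x_1=x$, for which $\mathcal K(x)=1/\lambda$. Thus $\Psi=e^{(\kappa-1)/\lambda}/x$, which gives the stated equation. For $\kappa=C=1$ we get $x=\mathcal K(x)=1/e$.

(3) Here $x_1=1$. With $\varphi=\lambda^*/\sigma_2^2$, the equation $\Psi(\lambda^*)=\lambda^*$ becomes

$$\varphi=\max\{r^2+(1+\rho r)^2/x_2:\ \rho^2+\mathcal K(x_2)\le1/\varphi\}.$$

This amounts to maximizing a linear-fractional function of $(\rho,\sqrt{x_2})$ over a convex set. So it suffices to find a boundary point with $x_2<1$ that satisfies the Lagrange condition $\rho(1+\rho r)=r(1-x_2)$.

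Take $x_2=e^{-\ell}$ and $\rho=r(e^\ell-1)/(\ell\varphi)$, with $\ell$ and $\varphi$ as stated. Then $1+\rho r=\ell\varphi x_2$. Substitution shows that the Lagrange condition holds, that $\rho^2+\mathcal K(x_2)=1/\varphi$, and that the value is $\varphi$. ∎

**Remark 14.** As $\kappa\to\infty$, the threshold in Corollary 4(2) behaves like $2k\log(N/k)/\log\kappa$. The property is monotone in $s$. So if $s=o(k)$ and $k=o(N)$, then $0$-NSP$(k,s,C)$ holds with $o(k\log(N/k))$ measurements. The baseline of order $k\log(N/k)$ in [1, Corollary 17] is therefore not necessary. We have not determined the exact threshold in this case.

**Remark 15.** Let $a$, $b$ and $d$ be of the same order and $o(N)$, and let $\alpha=a/(a+d)$ be the accuracy of the estimate. By Corollary 4(1), the best weight for (P1) minimizes $D$, so it is $w=(1-C)(1-\alpha)$. The upper bound of [1] suggested $w=1-\alpha$.

## 5 Numerical examples

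Take $C=1$, $|T|=|\widetilde T|=k$ and accuracy $0.8$, so that $s=0.4k$. Let $k\to\infty$ with $k/N\to0$. The table gives the limit of $m^*/(k\log(N/k))$ from Theorem 3. The sufficient values from Theorem 13 and Corollaries 14 and 17 of [1] are in parentheses.

| $w$ | (P1) | (P2) | (P3) |
|---|---|---|---|
| $0$ | 0.40 (0.80) | 1.09 (2.33) | 2.86 (5.33) |
| $0.2$ | 0.46 (0.72) | 1.19 (2.47) | 3.17 (5.53) |
| $1$ | 2.00 (2.00) | 3.00 (5.32) | 5.44 (9.53) |

The entry $5.44$ is the constant $2e$ of [10].

## Appendix: proof of Theorem 7

The upper bound follows [15], which adapts the contact point method of Mourrat [27]. The lower bound uses the Aizenman–Sims–Starr scheme, with the added dimension evaluated through a hyperplane section.

**Reductions.** By Gaussian concentration it suffices to treat expectations. Controls in $W_f$ may be truncated at the Lipschitz constant of $f$. Hence $W_f(\mu)$ is $L^1$-continuous in the distribution function $\mu$. Also, both sides of the theorem change by $O(\epsilon)$ if each $f_j$ is changed by at most $\epsilon(1+x^2)$ while its Lipschitz constant stays bounded. So we assume $f_j\in C_c^\infty$.

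Call the rows of $G$ *patterns*. Put $\alpha_j=\pi_j/(1-\delta)$ and $W=\sum_j\alpha_jW_{f_j}$. Let the number of patterns of type $j$ be Poisson with mean $n\alpha_j$. Add to the exponent the perturbation

$$n^{2/5}\sum_{p\ge1}2^{-p}x_pH_p(z),\qquad x_p\in[1,2],$$

where the $H_p$ are independent centered Gaussian fields with covariance $(z\cdot z')^p$. These changes alter $\mathbb E\log Z$ by $o(n)$, where $Z$ is the integral. We must show that $\frac1n\mathbb E\log Z\to\inf_{\mathcal M}(W+\mathcal S)$.

Write $\langle\cdot\rangle$ for Gibbs averages and $R=z\cdot z'$ for the overlap of two samples. We use the following standard facts from [22, Chapters 2–3]. For (a) and (b) in this form, see [15, Sections 2–3].

**(a)** Suppose that the overlap array converges in law to an array satisfying the Ghirlanda–Guerra identities. Then the limit of $R$ is nonnegative. If $\mu$ is its distribution function, then for finitely many bounded Lipschitz functions $f^l$ and fresh independent patterns $g^l$,

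$$\mathbb E\log\Big\langle\exp\sum_lf^l(g^l\cdot z)\Big\rangle\to\sum_lW_{f^l}(\mu).$$

**(b)** Let $(v_\omega)$ be a Ruelle cascade with parameters $0<\zeta_1<\dots<\zeta_r<1$. Let $X_\omega$ depend on root data and on independent marks along the path to the leaf $\omega$. Given the root data, $\log\sum_\omega v_\omega e^{X_\omega}$ has bounded variance, and its mean is computed by the recursion $X_{l-1}=\zeta_l^{-1}\log\mathbb E_le^{\zeta_lX_l}$. Under the tilted weights, two sampled leaves still satisfy $\mathbb P(\omega\wedge\omega'\ge l)=1-\zeta_l$.

**(c)** The identities hold in the limit if $\mathbb E\langle|H_p-\mathbb E\langle H_p\rangle|\rangle=o(n^{2/5})$ for every $p$. This holds on average over uniformly distributed $x$ whenever $\mathbb E|\log Z-\mathbb E\log Z|=O(\sqrt n)$.

The last estimate is valid for all the systems below, by the Efron–Stein inequality, Gaussian concentration and (b).

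We also need the order property used in [15]. For $f$ Lipschitz and constant outside a compact set,

$$\int_t^1\mu\le\int_t^1\mu'\ \text{ for all }t\quad\Longrightarrow\quad W_f(\mu)\le W_f(\mu'). \tag{9}$$

By approximation, take $f$ smooth and $\mu,\mu'$ step functions. The recursion solves $F_t+\frac12(F_{xx}+\mu F_x^2)=0$. Along the segment from $\mu$ to $\mu'$, the Feynman–Kac formula gives the derivative

$$\frac12\int_0^1(\mu'-\mu)(t)\,\mathbb EF_x(t,X_t)^2\,dt,$$

where $X$ is the optimally controlled diffusion. Since $F_x(t,X_t)$ is a martingale, its second moment is nonnegative and nondecreasing. Integration by parts proves (9).

**Upper bound.** Fix $\mu^*\in\mathcal M$ and $\epsilon>0$. By continuity, we may assume that $\mu^*$ has atoms $0=q_0<\dots<q_r$ with $r\ge1$. Let $\zeta_l$ be its value on $[q_{l-1},q_l)$, and let $\zeta_{r+1}=1$. Put $\chi_l=\int_{q_l}^1\mu^*$. With $\mathbb E^*$ denoting expectation when $R$ has law $\mu^*$, put

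$$\Delta_l=1-\mathbb E^*[R;\,R\ge q_l]=\chi_l+\zeta_lq_l=\chi_{l-1}+\zeta_lq_{l-1}.$$

Enlarge the configuration space by the leaves of a cascade with these parameters. Add $\sqrt n\,Y_\omega\cdot z$ to the exponent, where $Y_\omega=\sum_{l=1}^r\sqrt{h_l}\,g_{\omega|l}$ is a sum of independent Gaussian vectors attached to the vertices on the path to $\omega$. Multiply the Poisson means by $t\in[0,1]$. Let $F_n(t,h,x)=\frac1n\mathbb E\log Z$ for this system, and set

$$\Xi_n=F_n-\frac12\sum_l\Delta_lh_l-t\big(W(\mu^*)+\epsilon\big)-\sum_p2^{-p}(x_p-\tfrac32)^2.$$

We first bound $\Xi_n$ at $t=0$. Let $b_0=1/\chi_0$ and $b_l=b_{l-1}+\zeta_lh_l$. Restrict the Gaussian integral of $e^{Y\cdot\xi-(b_r-1)|\xi|^2/2}$ to the shell $n\le|\xi|^2\le n+1$. This gives, uniformly in $Y$ and $h$,

$$\frac1n\log\int e^{\sqrt nY\cdot z}dz\le\frac{\mathcal K(b_r)}2+\frac{|Y|^2}{2nb_r}+\frac{b_r}{2n}+o(1).$$

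By (b), it follows that

$$2F_n(0,h,x)\le\mathcal K(b_r)+\sum_l\zeta_l^{-1}\log(b_l/b_{l-1})+b_r/n+o(1).$$

Put $y_l=b_l\chi_l$, so that $y_0=1$. We have

$$\sum_l\Delta_lh_l=\sum_l\frac{y_l-y_{l-1}}{\zeta_l}+b_rq_r,\qquad2\mathcal S(\mu^*)=\sum_l\frac1{\zeta_l}\log\frac{\chi_{l-1}}{\chi_l}+\log\chi_r.$$

Summation by parts then gives

$$2\Xi_n(0,h,x)\le2\mathcal S(\mu^*)-\sum_{l=1}^r\Big(\frac1{\zeta_l}-\frac1{\zeta_{l+1}}\Big)\mathcal K(y_l)+\frac{b_r}n+o(1).$$

The term $\mathcal K(y_r)$ grows linearly in $b_r$, so $\Xi_n(0,h,x)\le\mathcal S(\mu^*)+o(1)$ uniformly. The patterns contribute only $O(1)$ to $F_n$. Hence $\Xi_n$ attains its maximum over $(t,h,x)$, with $h$ in a bounded set independent of $n$.

Suppose that the maximizer has $t>0$ along a subsequence. Let $\phi=\mathbb E\log Z$, viewed as a function of one $x_p$. Since $|\phi'|\le K4^{-p}n^{4/5}$, the maximizing $x_p$ tends to $3/2$. Maximality and convexity then give, for $|y|\le1/4$,

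$$0\le\phi(x_p+y)-\phi(x_p)-y\phi'(x_p)\le ny^2.$$

Letting $y\to0$ shows that $\mathbb E\langle(H_p-\langle H_p\rangle)^2\rangle=O(n^{1/5})$. Taking $y=\pm n^{-1/4}$, and using the convexity and concentration of $\log Z$, shows that $\mathbb E|\langle H_p\rangle-\mathbb E\langle H_p\rangle|=O(n^{7/20})$. By (c), fact (a) applies along a further subsequence, with some limit $\mu$.

At the maximizer, $\partial_t\Xi_n\ge0$. Since $\partial_tF_n=\sum_j\alpha_j\mathbb E\log\langle e^{f_j(g\cdot z)}\rangle$, we get

$$W(\mu)\ge W(\mu^*)+\epsilon.$$

We also have $\partial_{h_l}\Xi_n\le0$. By Gaussian integration by parts, this reads

$$\mathbb E\langle R\,\mathbf 1_{\omega\wedge\omega'\ge l}\rangle\ge\mathbb E^*[R;\,R\ge q_l].$$

The events on the two sides both have probability $1-\zeta_l$. Hence $\mathbb E\langle(R-q)_+\rangle\ge\mathbb E^*(R-q)_+$ for $q\in[q_{l-1},q_l]$. The same inequality is trivial for $q\ge q_r$. In the limit this says that $\int_q^1\mu\le\int_q^1\mu^*$ for all $q$. Now (9) gives $W(\mu)\le W(\mu^*)$, a contradiction.

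So for large $n$ the maximum has $t=0$. Comparing it with the point $t=1$, $h=0$, $x_p\equiv3/2$ gives

$$\limsup\tfrac1n\mathbb E\log Z\le W(\mu^*)+\mathcal S(\mu^*)+\epsilon.$$

**Lower bound.** Let $\mathcal A(n,t)$ be $\mathbb E\log Z$ on $S^{n-1}$, with Poisson means $t\alpha_j$. Changing the perturbation strength from $n^{2/5}$ to $(n+1)^{2/5}$ costs $o(1)$. By telescoping, it suffices to bound from below the lower limit of the $x$-average of

$$\big[\mathcal A(n+1,n+1)-\mathcal A(n+1,n)\big]+\big[\mathcal A(n+1,n)-\mathcal A(n,n)\big]. \tag{10}$$

Let $\langle\cdot\rangle$ refer to the system $(n+1,n)$. For $\epsilon\in(0,1]$, put

$$f_\epsilon(y)=-\frac{y^2}{2\epsilon}-\frac12\log\epsilon.$$

We claim that the second bracket in (10) is at least

$$-\mathbb E\log\big\langle e^{f_\epsilon(\sqrt{n+1}\,z_{n+1})}\big\rangle-K\epsilon-o(1). \tag{11}$$

Let $Z^{(y)}$ be the partition function on the slice $z_{n+1}=\rho:=y/\sqrt{n+1}$, so that $\mathbb E\log Z^{(0)}=\mathcal A(n,n)+o(1)$. Since $f_j\in C_c^\infty$, we have

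$$\mathbb Ef_j\big(\sqrt{1-\rho^2}\,x+\rho g\big)\ge f_j(x)-K\rho^2.$$

Apply Jensen's inequality to the last coordinates of the patterns. On the slice, the covariance of the perturbation changes by $O(n^{4/5}\rho^2)$, and Gaussian interpolation bounds its effect by the same order. Thus

$$\mathbb E\log Z^{(y)}\ge\mathbb E\log Z^{(0)}-Ky^2.$$

The product $Z\langle e^{f_\epsilon}\rangle$ is the integral of $Z^{(y)}$ against a measure in $y$. The mass of this measure tends to $(1+\epsilon)^{-1/2}$, and its normalized second moment tends to $\epsilon/(1+\epsilon)$. Another application of Jensen's inequality proves (11).

In particular, (10) is bounded below uniformly in $x$. Take a subsequence that realizes the lower limit, which we may assume finite. By (c) and Markov's inequality, we can choose $x=x^{(n)}$ so that (10) is at most its average plus $o(1)$, and so that the identities hold in the limit. Pass to a further subsequence along which the overlap array converges, with limit law $\mu$. By (a), the first bracket in (10) tends to $W(\mu)$.

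In (11), bound $f_\epsilon$ above by $f_{\epsilon,M}=\max(f_\epsilon,-M)$. By rotation invariance, $z_{n+1}$ may be replaced by $g\cdot z/|g|$. Since $|g|/\sqrt{n+1}\to1$, fact (a) shows that the second bracket is asymptotically at least $-W_{f_{\epsilon,M}}(\mu)-K\epsilon$.

Let $\mu'\in\mathcal M$ be the law of the overlap rounded down to a finite grid in $[0,1)$. By (9), $W_{f_{\epsilon,M}}(\mu)\le W_{f_{\epsilon,M}}(\mu')$. As $M\to\infty$, monotone convergence in the finite recursion shows that the right side tends to

$$W_{f_\epsilon}(\mu')=-\frac12\log\epsilon-\frac12\int_0^1\frac{dt}{\epsilon+\int_t^1\mu'}.$$

As $\epsilon\to0$, this tends to $-\mathcal S(\mu')$. So the lower limit of (10) is at least $W(\mu)+\mathcal S(\mu')$. Refining the grid makes $|W(\mu')-W(\mu)|$ arbitrarily small, so the lower limit is at least $\inf_{\mathcal M}(W+\mathcal S)$. ∎
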